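\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\eps{\varepsilon}
\def\ii{\mathrm i}

\begin{document}

\title{Motion by Curvature of Planar Triods through the Collapse of an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion by curvature of an embedded triod whose end points are fixed on the boundary of a strictly convex domain. This flow is known to be smooth and convergent if the lengths of the three edges stay away from zero.

We remove the assumption on the lengths. The junction is allowed to rest at an end point while the two remaining edges form an angle of at least $120$ degrees. We show that every embedded triod then has a unique global flow, which has bounded curvature and converges to the shortest connection of the end points. The number of collapses can be arbitrarily large, but it is finite, except possibly when the triangle of the end points has an angle of exactly $120$ degrees.
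\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Basic Definitions}

Let $\Omega\subset\R^2$ be a smooth, bounded, strictly convex domain and let $P^1,P^2,P^3$ be distinct points of $\partial\Omega$. A \emph{triod} consists of three curves, its edges, which join these points to a common junction $O$ and meet there at $120$ degrees. We let the edges move by curvature, keeping the end points fixed. This is the gradient flow of the total length, and the simplest model of grain boundary motion with a triple junction.

Small time existence goes back to Bronsard and Reitich~\cite{BR}, and global existence near the Steiner configuration to Kinderlehrer and Liu~\cite{KL}. Mantegazza, Novaga and Tortorelli~\cite{MNT} proved that an embedded triod develops no Type~I singularity, \emph{provided the lengths of its edges stay away from zero}. Under the same proviso they conjectured global existence and convergence to the minimal connection. Magni, Mantegazza and Novaga~\cite{MMN} proved this conjecture; see also~\cite{INS}.

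The proviso is a condition on the unknown solution. It must fail if the triangle $P^1P^2P^3$ has an angle of $120$ degrees or more, and we will see that it can fail for every triangle. The junction then runs into an end point. By~\cite{MNP} the curvature is bounded up to the first such time, when two edges are left, forming an angle of $120$ degrees.

Much less is known afterwards. The restarting theorems of~\cite{INS,LMPS} resolve multi--points, but they give no control on the number of restarts. The accumulation of singular times is listed as an open problem in~\cite{MNPS}, and it is excluded in~\cite{NS} for symmetric networks with two junctions. The Brakke flows of Stuvard and Tonegawa~\cite{ST} are global, but they come with no uniqueness statement and their convergence is obtained along subsequences. The weak--strong uniqueness of~\cite{FHLS} holds until the first topological change.

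The length functional itself suggests how to continue. If two edges start from $P^1$, a short new edge decreases the length to first order exactly when their angle is less than $120$ degrees. We therefore let the junction stay at $P^1$ only while this angle is at least $120$ degrees. This is a unilateral condition of Signorini type. Our result, stated precisely in Theorem~\ref{main}, is the following.

\smallskip
\emph{With this rule every embedded triod has one and only one global flow. Its curvature is bounded and it converges exponentially to the shortest connection of the end points. If no angle of the triangle equals $120$ degrees, the junction reaches or leaves an end point only finitely many times in $[0,+\infty)$.}
\smallskip

For the exceptional triangles we obtain all of this except finiteness. There we only show that the transition times have at most one accumulation point.

The main device is to rotate one of the two long edges by $120$ degrees around $P^1$ and to compare it with the other one. Their difference solves a \emph{scalar} parabolic equation. Its sign decides whether the junction leaves $P^1$, and its nodal domains count the collapses (Section~\ref{collapse}). This needs estimates which are insensitive to the vanishing of an edge (Sections~\ref{estimates}--\ref{nosing}).

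Several ingredients are borrowed. The rotation recalls the classical construction of the Fermat--Torricelli point. Counting nodal domains is Sturm's method~\cite{Mat,Ang}, which is applied to networks in~\cite{NS}. The use of the tangent angle in Huisken's monotonicity formula~\cite{H1} comes from~\cite{Nev,INS}. Our uniqueness estimate is in the spirit of~\cite{FHLS}. Finally, we use the theorem of~\cite{MMN} when the junction stays away from the end points.

\section{Definitions and Preliminaries}

We identify $\R^2$ with $\mathbb C$ and set $\omega=e^{2\pi\ii/3}$ and $d=\min_{i\ne j}|P^i-P^j|$. On a regular curve, $s$ is the arclength, $\tau$ the unit tangent, $\nu=\ii\tau$ the normal and $k$ the curvature.

\begin{dfnz}
A \emph{generalized triod} is a triple of curves $\gamma^i\in W^{2,2}((0,1);\R^2)$ of constant speeds $L^i\ge0$, with $\gamma^i(0)=O$ and $\gamma^i(1)=P^i$, which is either
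\begin{itemize}
\item \emph{free}: all the $L^i$ are positive and $\sum_i\tau^i(0)=0$; or
\item \emph{pinned at $P^i$}: $L^i=0$ and $|\tau^j(0)+\tau^l(0)|\le1$, where $\{i,j,l\}=\{1,2,3\}$.
\end{itemize}
A pinned triod is \emph{critical} if equality holds, that is, if its angle is exactly $120$ degrees. A generalized triod is \emph{embedded} if its nonconstant edges are injective and meet only at $O$.
\end{dfnz}

At least two edges always have length at least $d/2$. We write
$$
L=\sum_iL^i,\qquad E=\int k^2\,ds,\qquad D=\int k_s^2\,ds,\qquad \kappa=\sup|k|,
$$
where only the nonconstant edges are taken into account. We also set $L_*=\min_y\sum_i|P^i-y|$. As the $P^i$ are not collinear, there is a unique minimum point $y$. The segments joining it to the $P^i$ form the \emph{Steiner configuration}.

\begin{dfnz}\label{flow}
A \emph{flow} on an interval $I$ is a family $\TT_t$ of generalized triods with fixed end points such that
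\begin{enumerate}
\item the maps $t\mapsto\gamma^i(\cdot,t)$ are continuous in $C^1([0,1])$;
\item there is a closed countable set $S\subset I$ such that, on each component of $I\setminus S$, the triods are all free or all pinned, the $\gamma^i$ are smooth and $\langle\gamma_t,\nu\rangle=k$;
\item $E$ is locally bounded and $D$ is locally integrable on $I$.
\end{enumerate}
The flow is \emph{piecewise smooth} if $S$ is locally finite and $\limsup_{t\downarrow t_0}E(t)\le E(t_0)$ for every $t_0$.
\end{dfnz}

We recall some computations from~\cite[Sections~2 and~3]{MNT}, valid for $t\notin S$. If $\gamma_t=k\nu+\lambda\tau$, then $\tau_t=(k_s+\lambda k)\nu$. At a \emph{fixed end}, by which we mean a point $P^i$ or a pinned junction, we have $k=\lambda=0$. At a free junction
\begin{equation}\label{junction}
\sum_ik^i=\sum_i\lambda^i=0,\qquad|\lambda^i|\le2\kappa,\qquad k_s^i+\lambda^ik^i\ \text{ is independent of }i.
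\end{equation}
Moreover,
\begin{equation}\label{evol}
L'=-E,\qquad E'=-2D+\int k^4\,ds+\sum_i\lambda^i(k^i)^2\Big|_O .
\end{equation}

Locally an edge is the graph of a solution of $f_t=(\arctan f_x)_x$. If the slope is bounded, $f$ satisfies interior estimates of every order~\cite{LSU} and is real analytic in $x$ at each time~\cite{Fr}. By point reflection, the same holds up to an end which stays fixed. We call these facts \emph{local regularity}.

\begin{teo}[{\cite[Theorem~1.1]{MMN}}]\label{mmn}
Let $[0,T)$ be the maximal interval of smooth existence of the flow of a smooth embedded free triod in $\Omega$. If the three lengths stay away from zero, then $T=+\infty$.
\end{teo}

We can now state our result.

\begin{teo}\label{main}
Let $\TT_0\subset\overline\Omega$ be an embedded free triod. There exists one and only one flow $\TT_t$ on $[0,+\infty)$ starting from $\TT_0$. It has the following properties.
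\begin{enumerate}
\item The triods are embedded, and $\sup_{t\ge\delta}\kappa(t)<+\infty$ for every $\delta>0$.
\item We have $L(t)-L_*\le(L(0)-L_*)\,e^{-4t/L(0)^2}$, and $\TT_t$ converges exponentially in $W^{2,2}$ to the Steiner configuration.
\item If no angle of the triangle $P^1P^2P^3$ equals $120$ degrees, then $S$ can be taken finite. After a finite time the triods are free if all the angles are less than $120$ degrees, and pinned at the obtuse vertex otherwise.
\item In the remaining case $S$ can be taken finite, or equal to the closure of an increasing sequence with limit $T\le+\infty$. If $T<+\infty$, the triods are critical for all $t\ge T$.
\end{enumerate}
\end{teo}

\section{Small Time Existence and A Priori Estimates}\label{estimates}

Neither embeddedness nor the domain plays a role in this section.

\begin{lemma}\label{basic}
Every generalized triod satisfies $L-L_*\le L^2E/4$. Along a flow, for $t\notin S$,
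\begin{equation}\label{speed}
\kappa^4\le4ED,\qquad|\gamma_t|+|(L^i)'|\le C(\kappa+E).
\end{equation}
Along a piecewise smooth flow, for $t_1<t_2$,
\begin{equation}\label{energy}
E(t_2)+\int_{t_1}^{t_2}D\,dt\le E(t_1)+C\int_{t_1}^{t_2}E^3\,dt.
\end{equation}
The constants are universal.
\end{lemma}

\begin{proof}
Let $e^i=\tau^i(0)$ on the nonconstant edges. If an edge is constant, define its vector so that $\sum e^i=0$. Then $|e^i|\le1$, and $|\tau-e^i|^2\le sE$ along $\gamma^i$. Hence, for every $y$,
$$
\sum_i|P^i-y|\ge\sum_i\langle P^i-O,e^i\rangle=L-\frac12\sum_i\int_{\gamma^i}|\tau-e^i|^2\,ds\ge L-\frac{L^2E}4 .
$$
Since $k$ vanishes at one end of \emph{each} edge, $\kappa^2\le2\sqrt{ED}$, whatever the lengths are. The second estimate in~\eqref{speed} follows from~\eqref{junction} and the identities
$$
(L^i)'=-\lambda^i(0)-\int_{\gamma^i}k^2\,ds,\qquad\lambda_s=k^2+(L^i)'/L^i,\qquad\lambda^i(1)=0.
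$$
By~\eqref{evol} and Young's inequality, $E'\le-2D+\kappa^2E+6\kappa^3\le-D+CE^3$. Finally, $E$ has no upward jumps, being lower semicontinuous and, by definition, upper semicontinuous from the right.
\end{proof}

Suppose that $E$ and $L$ are bounded along a piecewise smooth flow. Then $\int\kappa^4dt$ is bounded on time intervals of unit length, so the $\gamma^i$ are uniformly H\"older continuous in time. Being bounded in $W^{2,2}$, they are also equicontinuous with values in $C^1$. In particular, if the flow is defined on $[0,T)$ with $T<+\infty$, it converges in $C^1$ to a generalized triod $\TT_T$.

\begin{lemma}\label{short}
A free triod has a piecewise smooth flow which is free and smooth for small $t>0$. The flow remains so as long as $E$ and the $1/L^i$ are bounded, and such bounds control all the derivatives of $k$ away from $t=0$. The same holds for the motion by curvature of $W^{2,2}$ arcs with fixed ends.
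\end{lemma}

\begin{proof}
For smooth triods which are straight near their ends, this is~\cite[Theorems~3.1 and~3.18, Proposition~3.17]{MNT}. For smooth arcs it is classical, by reflection. In general, approximate the curvatures in $L^2$ by smooth functions with compact support, letting the end points move slightly. Lemma~\ref{basic} gives a common existence time. We pass to the limit as in~\cite[Theorem~3.22]{MNT}, and~\eqref{energy} gives $\limsup_{t\downarrow0}E(t)\le E(0)$.
\end{proof}

\begin{prop}\label{sup}
If $E,L\le M$ along a piecewise smooth flow on $[0,T)$, then $\kappa\le C(M,d,\delta)$ on $[\delta,T)$.
\end{prop}

\begin{proof}
Fix $t_2\ge\delta$ and let $s_0=d/8$. There is $h\in(0,\delta/2)$, depending only on $M,d,\delta$, such that two edges, say $\gamma^2$ and $\gamma^3$, have length at least $2s_0$ during $[t_2-h,t_2]$. By local regularity, $|k|\le C$ on their parts at arclength distance at least $s_0$ from $O$. Since $\int\kappa^4dt\le C$, we can choose $t_1\in[t_2-h,t_2)\setminus S$ with $\kappa(t_1)\le C$.

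In this proof we parametrize the edges by arclength from $O$. Then $\lambda_s=k^2$, so
$$
k_t=(k_s+\lambda k)_s,\qquad|\lambda|\le CK,\qquad\text{where }K=1+\kappa.
$$
Let $z_1$ be the curvature of $\gamma^1$. Let $z_+$ and $z_-$ be the sum and the difference of the curvatures of $\gamma^2$ and $\gamma^3$ on $[0,s_0]$. For a large level $A$ set
$$
u_j=(|z_j|-A)_+,\qquad G=2\int u_1^2\,ds+\int_0^{s_0}(u_+^2+u_-^2)\,ds .
$$
Each $u_j$ vanishes at $t=t_1$ and at the far end of its interval.

We differentiate $G$ and integrate by parts. The terms at $s=0$ cancel. Indeed, at a pinned junction $z_\pm=0$. At a free junction~\eqref{junction} says that $z_1=-z_+$, and that the fluxes of $z_1,z_+,z_-$ have the form $q,2q,0$. If $\Sigma_A(t)$ is the set where some $u_j$ is positive, we obtain
$$
G'\le-\sum_j\int(\partial_su_j)^2\,ds+CK^2\big(G+A^2|\Sigma_A(t)|\big).
$$
The function $G$ has no upward jumps on $S$. It is convex in $k$ with quadratic growth, and $k$ is weakly continuous in $L^2$, and strongly continuous from the right.

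Let $\mu(A)=\int_{t_1}^{t_2}|\Sigma_A(t)|^2dt$. By the Gronwall and H\"older inequalities, $\sup G$ and $\iint(\partial_su_j)^2$ are at most $CA^2\mu(A)^{1/2}$. Since $\|u_j\|_{L^4}^8\le4\|u_j\|_{L^2}^6\|\partial_su_j\|_{L^2}^2$, it follows that
$$
(A'-A)^8\mu(A')\le CA^8\mu(A)^2\qquad\text{for }A'>A.
$$
Moreover $\mu(A)\le CA^{-4}$. De Giorgi's iteration along the levels $(2-2^{-n})A$ gives $\mu(2A)=0$ for $A$ large enough. The bound at time $t_2$ follows by lower semicontinuity.
\end{proof}

\begin{prop}\label{unique}
Two flows which agree at the initial time coincide. Moreover, consider flows on $[t_0,t_1]$ with the same end points and with $E$, $L$ and $\int D\,dt$ uniformly bounded. If their initial triods converge in $C^1$ to that of a given flow, they converge to this flow in $C^1$, uniformly in time.
\end{prop}

\begin{proof}
Let $\gamma,\tilde\gamma$ be flows with bounded $E$ and total length, whose $C^1$ distance is at most a small $\delta$. We write $o(1)$ for quantities which vanish with $\delta$. At each time we label the edges so that $\gamma^2,\gamma^3$ have length at least $d/2$. In this proof $L,\tilde L$ are the lengths of the edge under consideration, and integrals are in $dx$.

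Let $Z=\gamma-\tilde\gamma$ and $m=\max|Z|$. If $L>0$, write $Z=\varphi\nu+\psi\tau$. If also $\tilde L>0$, call the edge \emph{common} and write $\tilde\tau=\cos\alpha\,\tau+\sin\alpha\,\nu$. Then $\alpha=o(1)$. This is clear if $L\ge\sqrt\delta$. A shorter common edge is almost straight in both triods, and its direction is fixed by the angle condition. We set
$$
J=\sum_{L>0}\int L\varphi^2,\qquad X^2=\sum_{\rm common}\int\tilde L\sin^2\alpha .
$$

\emph{Step 1. We claim that}
\begin{equation}\label{mest}
|L-\tilde L|\le Cm,\qquad m^2\le C(X\sqrt J+J).
\end{equation}
On a common edge $\varphi(1)=\psi(1)=0$ and
\begin{equation}\label{ids}
\varphi_x=-\tilde L\sin\alpha-Lk\psi,\qquad\psi_x=L-\tilde L\cos\alpha+Lk\varphi,\qquad\alpha_x=\tilde L\tilde k-Lk.
\end{equation}
Let $b$ be the maximum of $|\varphi|$ on the common edges. Then $|Z(0)|\le Cb$: either both triods are pinned and $Z(0)=0$, or $\nu^2(0)$ and $\nu^3(0)$ form an angle close to $120$ degrees. Integrating the second identity on $[0,1]$, and then on $[0,x]$, we get
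$$
|L-\tilde L|+\max|Z|\le C(b+X^2).
$$
This also holds if exactly one of $L,\tilde L$ vanishes, since the other is then at most $2|Z(0)|$.

Next, multiply the first identity by $\sin\alpha$ and integrate by parts. Since $\int\tilde L\varphi^2\le J+|L-\tilde L|m^2$, we find
\begin{equation}\label{Xest}
X^2\le o(1)m+\sum\int|\varphi|\,(L|k|+\tilde L|\tilde k|)\le C\sqrt J+o(1)m.
\end{equation}
Hence $m+|L-\tilde L|\le C(b+\sqrt J)\le Cm$. Finally,
$$
b^2\le2\sum\int|\varphi\varphi_x|\le CX(\sqrt J+m^{3/2})+Cm\sqrt J,
$$
and $Xm^{3/2}\le CJ^{1/4}m^{3/2}+o(1)m^2$ by~\eqref{Xest}. Young's inequality gives~\eqref{mest}.

\emph{Step 2. The evolution of $J$.} Let $K=1+\kappa+\tilde\kappa$ and $q=k_s+\lambda k$, and let $H$ be the norm of $q$ in $L^2(ds)$. On a common edge, $\varphi_t=k-\tilde k\cos\alpha-\tilde\lambda\sin\alpha-\psi q$, and
$$
L(k-\tilde k\cos\alpha)=-(\sin\alpha)_x+Lk(1-\cos\alpha)-(L-\tilde L)\tilde k\cos\alpha.
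$$
If $L>0=\tilde L$, then $\varphi_t=k-\psi q$ and $L\le Cm$. We integrate by parts and use~\eqref{speed}, \eqref{ids} and $\int L|\sin\alpha|\le C(X+m)$. This gives
$$
\tfrac12J'\le-X^2+B+CK(m^2+mX)+CHm\sqrt J,\qquad B=\sum_{\rm common}\varphi(0)\sin\alpha(0).
$$
If both triods are free, $\alpha(0)$ is the same on the three edges and $\sum\nu^i(0)=0$, so $B=0$. If both are pinned, $Z(0)=0$ and again $B=0$. Otherwise, let $e=-\tau^2(0)-\tau^3(0)$ and define $\tilde e$ likewise. Then
$$
B=\langle Z(0),e-\tilde e\rangle+\sum_{i=2,3}\psi^i(0)\big(1-\cos\alpha^i(0)\big).
$$
The sum is at most $CmX$, because $\sin^2\alpha(0)\le\int\sin^2\alpha+2\int|\alpha_x\sin\alpha|\le CX$ on the two long edges. If $\gamma$ is the free triod, then $Z(0)=-L^1e+O(Km^2)$ and $|\tilde e|\le1=|e|$. Hence $\langle Z(0),e-\tilde e\rangle\le CKm^2$. The other case is symmetric.

Using~\eqref{mest}, \eqref{speed} and Young's inequality, we conclude that
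$$
J'\le C(K^4+H^2)J\le C(1+D+\tilde D)J
$$
outside a closed countable set of times. As $J$ is continuous, Gronwall's lemma applies. By~\eqref{mest} and interpolation, the $C^1$ distance is small when $J$ is small. A continuity argument gives both statements.
\end{proof}

\section{Geometric Properties of the Flow}\label{geometry}

In this section and in the next one the flow is piecewise smooth. Let $u$ be a function on the edges which solves $u_t=u_{ss}$ along the normal motion. Suppose that at a free junction $u$ is continuous and $\sum_iu^i_s=0$. Then $u$ obeys the following \emph{maximum principle}: it is bounded by its initial values and by its values at those fixed ends where $u_s\ne0$.

Indeed, at a spatial maximum located at a free junction the three derivatives $u^i_s$ are nonpositive, so they vanish. One then argues as at an interior point, and the times of $S$ are crossed by continuity. Affine functions and $|x-y|^2+2t$ are examples of such $u$.

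\begin{lemma}\label{embedded}
If $\TT_0\subset\overline\Omega$ is embedded, then for $t>0$ the triod $\TT_t$ is embedded, lies in $\overline\Omega$ and meets $\partial\Omega$ only at its fixed ends. For every $t_0>0$ there are closed convex cones $\mathcal K^i$, with vertex $P^i$ and opening less than $\pi$, which contain $\TT_t$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
By the maximum principle the convex hull of $\TT_t$ decreases. By the strong maximum principle and strict convexity, an inner point of an edge cannot touch $\partial\Omega$. Neither can a free junction, because of its angles. Hopf's lemma shows that the edges are transversal to $\partial\Omega$ for $t\notin S$. This gives the cones.

The bound on $E$ and the angle condition make the triods locally injective, uniformly on compact time intervals. So at a first time of self--intersection, two distinct points of the abstract triod have the same image, which lies in $\Omega$. They cannot both be inner points of edges, by the strong maximum principle. If one is the free junction, two of its edges leave on opposite sides of the arc through the other point. Such a crossing is stable, so it was already present before, which is a contradiction.
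\end{proof}

The lemma also holds for the limit triod $\TT_T$, when $E$ is bounded. From now on the triods are embedded and lie in the cones $\mathcal K^i$.

After a reflection, we may assume that $\tau^{i+1}=\omega\tau^i$ at a free junction. We define the \emph{angle function} $\theta$ by $\tau^i=\omega^{i-1}e^{\ii\theta^i}$, continuously along the flow and with $\theta^1=\theta^2=\theta^3$ at a free junction. While the triod is pinned at $P^1$, the angle between its edges is at least $2\pi/3$, and it is never $\pi$ because of the cone. So the jump $\theta^3(0)-\theta^2(0)$ stays in $[0,\pi/3)$. It vanishes whenever the junction leaves $P^1$, and the new edge inherits the common value. Thus $\theta$ is well defined.

We have $\theta_s=k$, and $\theta_t=\theta_{ss}$ along the normal motion. Moreover $\theta_s=0$ at the fixed ends and $\sum\theta^i_s=0$ at a free junction. By the maximum principle, $|\theta|\le M$ for some constant $M$.

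\begin{lemma}\label{cone}
There are $\eps_0>0$ and $\Lambda>1$, depending only on $\mathcal K^1$, with the following property. Let $\Lambda r<d$, and suppose that $\theta$ oscillates by at most $\eps_0$ on every subarc of an edge which has length at most $\Lambda r$ and lies in $B_{\Lambda r}(P^1)$. Then every point of the triod in $B_r(P^1)$ is at intrinsic distance at most $\Lambda r$ from $P^1$.
\end{lemma}

\begin{proof}
Put $P^1=0$. Choose a closed convex cone $\mathcal K'$ of opening less than $\pi$, whose interior contains $\mathcal K^1\setminus\{0\}$. For $A$ large and $\eps_0$ small the following holds at every scale $r'$. If an arc in $\mathcal K^1$ starts in $B_{r'}$, has length $Ar'$ and has oscillation at most $\eps_0$, then its initial tangent lies in $\mathcal K'$.

Now $\mathcal K'$ contains neither two opposite unit vectors, nor three unit vectors with zero sum. Hence from a point in $B_r$ we reach an end of its edge within length $Ar$. If this end is not $P^1$, it is a free junction in $B_{(A+1)r}$. One of its three edges is then shorter than $A(A+1)r$, and this edge must end at $P^1$. We take $\Lambda=(A+1)^2$.
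\end{proof}

\section{Absence of Singularities}\label{nosing}

\begin{teo}\label{bounded}
For a piecewise smooth flow of embedded triods in $\overline\Omega$ on $[0,T)$, with $T<+\infty$, the function $E$ is bounded.
\end{teo}

The times of $S$ may accumulate at $T$, so the results on the first singular time do not apply.

\begin{proof}
If $O(t)$ stays away from the end points as $t\to T$, we conclude by Theorem~\ref{mmn}. So we assume that $O(t_n)\to P^1$ for some $t_n\to T$.

\emph{Step 1. Good times.} Fix $x_0\in\overline\Omega$. Let $\rho=(4\pi(T-t))^{-1/2}e^{-|x-x_0|^2/4(T-t)}$ and $u=1+\theta^2$. Huisken's computation~\cite{H1} gives, on each edge,
$$
\frac d{dt}\int u\rho\,ds\le-2\int k^2\rho\,ds+\big[\rho u_s-u\rho_s+\lambda u\rho\big]_{\rm ends}.
$$
The boundary terms at a free junction add up to zero. At a fixed end only $u\rho_s$ survives. It is zero if this end is $x_0$, and bounded in time otherwise. Hence $\int^T\!\int k^2\rho\,ds\,dt<+\infty$. So there is a sequence of \emph{good times} $t\to T$ along which
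\begin{equation}\label{good}
\sqrt{T-t}\int_{B_{R\sqrt{T-t}}(x_0)}k^2\,ds\to0\qquad\text{for every }R.
\end{equation}
At these times the oscillation of $\theta$ tends to zero on the subarcs of length at most $R\sqrt{T-t}$ contained in that ball.

\emph{Step 2. Localization.} Given $\eps>0$, fix $R>1$ with $6M\le\eps R^2$. Let $t_1$ be a late good time and $h=T-t_1$. Suppose that $|\theta-c|\le\eps'$ in $B_{R\sqrt h}(x_0)$ at time $t_1$, where $|c|\le M$. The function
$$
\zeta=\frac{|x-x_0|^2+2(t-t_1)}{R^2h}
$$
solves the heat equation on the edges. It satisfies $\zeta_s=0$ at $x_0$, and $\zeta\ge1$ at the end points different from $x_0$. The maximum principle gives $|\theta-c|\le\eps'+2M\zeta$, hence
\begin{equation}\label{local}
|\theta-c|\le\eps'+\eps\qquad\text{in }B_{\sqrt h}(x_0)\times[t_1,T).
\end{equation}
The same argument applies to a single edge, as long as each of its ends is either fixed at $x_0$ or outside $B_{R\sqrt h}(x_0)$.

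\emph{Step 3. The end points.} Let $x_0=P^1$; the other end points are treated in the same way. By~\eqref{good} and Lemma~\ref{cone}, one of two cases occurs in $B_{R\sqrt h}(P^1)$ at time $t_1$. Either $\theta$ is within $\eps$ of a single constant, or the triod is pinned at $P^1$ and $\theta^2,\theta^3$ are within $\eps$ of constants $c^2\le c^3$.

If $c^3-c^2>4\eps$, we apply Step~2 to each edge separately. The jump of $\theta$ stays positive, so the triod remains pinned until $T$. Otherwise we apply Step~2 to the whole triod with $\eps'=3\eps$. In all cases, each $\theta^i$ is within $4\eps$ of a constant in $B_{\sqrt h}(P^1)\times[t_1,T)$. The constant is independent of $i$, unless the triod is pinned at $P^1$ throughout.

\emph{Step 4. The junction converges to $P^1$.} Fix a small $\eps$. We may assume that there is a single constant in Step~3. Then, near $P^1$, the tangents $\tau^i$ are within an angle $4\eps$ of fixed unit vectors $e^i$ with $\sum e^i=0$. For small $\delta$ let $y=P^1-\delta e^1$.

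By Lemma~\ref{cone}, $L^1(t_n)\to0$. By the same lemma, the rest of $\TT_{t_n}\cap B_{2\delta}(P^1)$ lies on two almost straight arcs which leave $O(t_n)$ in the directions $e^2,e^3$. These directions make an angle of $60$ degrees with $-e^1$. So $\operatorname{dist}(y,\TT_{t_n})\ge\delta/2$ for large $n$. The maximum principle for $|x-y|^2+2t$ then gives $\operatorname{dist}(y,\TT_t)\ge\delta/4$ for all $t$ close to $T$.

On the other hand, if $|O(t)-P^1|=\delta$, Lemma~\ref{cone} shows that $\gamma^1$ lies in $B_{\sqrt h}(P^1)$. Then $|O(t)-y|\le4\eps\delta$, which is impossible. Hence $O(t)\to P^1$ and $L^1(t)\to0$.

\emph{Step 5. The other points.} For $p,q$ on $\gamma^2$, let $l(p,q)$ be the length of the arc between them. By Steps~3 and~4 and Lemma~\ref{cone}, near time $T$ the ratio $|p-q|/l(p,q)$ is bounded away from zero whenever $p$ is an end of $\gamma^2$. At a minimum attained by two inner points of an embedded arc moving by curvature, this ratio has nonnegative time derivative~\cite[Theorem~2.1]{H2}. So it is bounded away from zero for all pairs. The same holds for $\gamma^3$.

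Now let $x_0\notin\{P^1,P^2,P^3\}$. The part of $\gamma^2$ in $B_{R\sqrt h}(x_0)$ lies on one subarc of length at most $CR\sqrt h$. By~\eqref{good}, Step~2 applies to $\gamma^2$, and likewise to $\gamma^3$. The edge $\gamma^1$ stays away from $x_0$. Covering $\overline\Omega$ with finitely many balls, we obtain the following. For every $\eps>0$ there is $r>0$ such that, for $t$ close to $T$, the oscillation of $\theta$ is at most $\eps$ on all subarcs of length at most $r$.

\emph{Step 6. Conclusion.} An edge longer than $r$ can be cut into arcs of length between $r/2$ and $r$. The Gagliardo--Nirenberg inequality on these arcs gives $\int k^4\le C\eps^2\int k_s^2+C_r$. On a shorter edge $k(P^i)=0$ gives $\int k^4=-3\int(\theta-\theta(0))k^2k_s$, so $\int k^4\le9\eps^2\int k_s^2$.

Next, start from a point where $|k|=\kappa$ and move towards the end point of its edge. Then $|k|\ge\kappa/2$ on an arc of length at least $\kappa^2/4D$. Hence either $\kappa^3\le8\eps D$ or $\kappa\le2\eps/r$. For small $\eps$, formula~\eqref{evol} yields $E'\le C$ near $T$. As $E$ has no upward jumps, it is bounded.
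\end{proof}

\section{The Collapse of an Edge}\label{collapse}

Let $\TT_*$ be a critical triod pinned at $P^1=0$, with $\tau^2(0)=1$ and $\tau^3(0)=\omega$. We consider triods with bounded $E$ which are close to $\TT_*$ in $C^1$, and we write $\ell=L^1$.

For a small fixed $r>0$, the initial arcs of $\gamma^2$ and of the rotated edge $\bar\omega\gamma^3$ are graphs of functions $f$ and $g$ with small slopes. They are defined on $[\operatorname{Re}O,r]$ and $[\operatorname{Re}\bar\omega O,r]$, respectively. We set
$$
\xi=\max\{\operatorname{Re}O,\operatorname{Re}\bar\omega O\},\qquad w=f-g\quad\text{on }[\xi,r].
$$
The first edge is almost straight, so $O\approx\ell e^{\ii\pi/3}$ and $\bar\omega O\approx\ell e^{-\ii\pi/3}$. In particular $0\le\xi\le\ell$. If the triod is free, the two graphs start with the same slope. Therefore
\begin{equation}\label{bc}
\begin{aligned}
&\ell\le w(\xi)\le2\ell,\qquad|w_x(\xi)|\le C\kappa\,w(\xi)&&\text{if the triod is free,}\\
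&\xi=0,\qquad w(0)=0,\qquad w_x(0)\le0&&\text{if it is pinned.}
\end{aligned}
\end{equation}
The inequality $w_x(0)\le0$ says exactly that the angle is at least $120$ degrees. Along a flow $|\xi'|\le C\kappa$ and
\begin{equation}\label{weq}
w_t=(aw_x)_x,\qquad a=\int_0^1\frac{d\sigma}{1+(\sigma f_x+(1-\sigma)g_x)^2}\in[1/2,1].
\end{equation}

Consider such a flow on $[t_0,T]$, piecewise smooth on $[t_0,T)$, and let
$$
Q=\{(x,t):t_0\le t\le T,\ \xi(t)\le x\le r\}.
$$
Let $z\ge0$ be a subsolution of~\eqref{weq} which vanishes at $x=r$. For $t\notin S$ we have
\begin{equation}\label{zest}
\frac d{dt}\int_\xi^rz^2\le-\int_\xi^rz_x^2+\big(2|zz_x|+C\kappa z^2\big)\Big|_{x=\xi},\qquad z(\xi)^2\le2\|z\|_{L^2}\|z_x\|_{L^2}.
\end{equation}

\begin{lemma}\label{nodal}
\begin{enumerate}
\item Every component of $\{w\ne0\}$ in $Q$ meets the bottom or the right side of $Q$.
\item If $w>0$ on the bottom and on the right side of $Q$, then the triods are free on all of $[t_0,T]$.
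\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a negative component this is the maximum principle, since $w\ge0$ on the left side. Suppose that a positive component $U$ misses the bottom and the right side, and let $z=w\mathbf 1_U$. By~\eqref{bc} and~\eqref{zest}, $\frac d{dt}\int z^2\le C\kappa^2\int z^2$. Hence $z\equiv0$, a contradiction.

(2) The triod is free at time $t_0$. Let $t'$ be the first time at which it is pinned. Before $t'$ we have $w>0$, by the maximum principle. Choose $A\ge w^{-1/2}$ on the right side and let $z=(w^{-1/2}-A)_+$. This is a subsolution, being a convex function of $w$. By~\eqref{bc}, $|z_x|\le C\kappa(z+A)$ at $x=\xi$. So~\eqref{zest} gives
$$
\frac d{dt}\int z^2\le C(1+\kappa^2)\Big(\int z^2+A^2\Big).
$$
By Fatou's lemma, $\int_0^rdx/w(x,t')<+\infty$. This is absurd, since $0\le w(x,t')\le Cx$.
\end{proof}

\begin{prop}[Restarting]\label{restart}
Suppose that the function $w$ of $\TT_*$ does not change sign on $[0,r]$ and that $w(r)\ne0$. Then $\TT_*$ has a piecewise smooth flow on some interval $[0,\delta]$. For $t>0$ it is free if $w(r)>0$, and it is pinned but not critical if $w(r)<0$.
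\end{prop}

\begin{proof}
If $w\le0$, move the two edges by curvature with fixed ends. For small $t>0$ the maximum principle and Hopf's lemma give $w_x(0,t)<0$, as required.

If $w\ge0$, translate $\gamma^2$ and $\gamma^3$ by $\eps e^{\ii\pi/3}$ and join the new junction to $0$ by a segment. This is a free triod, whose function is $w(x-\eps/2)+\sqrt3\,\eps>0$. Smoothing as in Lemma~\ref{short}, we get free triods $\TT^n\to\TT_*$ with $w^n>0$ and $E(\TT^n)\to E(\TT_*)$.

By Lemma~\ref{basic} there is $\delta>0$, independent of $n$, with the following property. As long as they are free and $t\le\delta$, their flows have bounded $E$, stay close to $\TT_*$ and satisfy $w^n(r,t)\ge c>0$. By Lemma~\ref{nodal}(2) they are then free on all of $[0,\delta]$.

A subsequence converges in $C^1$, uniformly in time, and the convergence is smooth at the positive times where the limit has $\ell>0$. In the limit $w\ge0$ and $w(r,t)>0$. By the strong maximum principle, $w>0$ for $x>\xi(t)$ and $t>0$.

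If $\ell$ vanished on an interval $(0,t_1)$, the limit triods would be critical there. Then $w=w_x=0$ at $x=0$, against Hopf's lemma. So $\ell>0$ at arbitrarily small positive times. By Lemma~\ref{nodal}(2), $\ell>0$ on $(0,\delta]$. The required bounds on $E$ and $D$ follow from~\eqref{energy} by lower semicontinuity.
\end{proof}

In the rest of the section we have a piecewise smooth flow on $[0,T)$ with bounded $E$, which converges to $\TT_*$ as $t\to T$. By local regularity, $w(\cdot,T)$ is analytic on $(0,r]$.

\begin{prop}[Counting]\label{count}
If $w(\cdot,T)\not\equiv0$, then there are only finitely many maximal free intervals near $T$. Moreover, $\TT_*$ satisfies the hypothesis of Proposition~\ref{restart}, for a possibly smaller $r$.
\end{prop}

\begin{proof}
Choose $r$ with $w(r,T)\ne0$. Then choose $t_0\notin S$ so close to $T$ that $w\ne0$ on the right side of $Q$. The function $w(\cdot,t_0)$ has finitely many zeros. Indeed, it is analytic on $(\xi,r]$, and either it is positive at $\xi$ or it is analytic up to $\xi=0$. By Lemma~\ref{nodal}(1), the set $\{w>0\}$ has finitely many components in $Q$.

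Over each maximal free interval, the left side of $Q$ lies in one of these components. Suppose that two such intervals give the same component. Join them by a simple arc in that component, running through the interior of $Q$. Together with the left side, this arc bounds a Jordan domain $\Delta$, and $w\ge0$ on $\partial\Delta$. By Lemma~\ref{nodal}(1), $w\ge0$ in $\Delta$. A zero in $\Delta$ would propagate horizontally up to the arc, by the strong maximum principle. So $w>0$ in $\Delta$.

Let $t'$ be the right end of the earlier interval. For suitable small $r'$ and $h$, the function $w$ is positive on the bottom and on the right side of $\{t'-h\le t\le t',\ \xi(t)\le x\le r'\}$. By Lemma~\ref{nodal}(2) the triod is free at time $t'$, a contradiction. This proves the first claim.

Suppose that $w(\cdot,T)$ changes sign infinitely often. Then two points of the top side, separated by a point where $w<0$, lie in the same positive component. An arc joining them encloses a negative component, against Lemma~\ref{nodal}(1). So $w(\cdot,T)$ does not change sign near $0$, and the second claim follows by analyticity.
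\end{proof}

It remains to understand the case $w(\cdot,T)\equiv0$.

\begin{lemma}\label{flat}
If $w(\cdot,T)\equiv0$, then $\ell(t)=O((T-t)^N)$ for every $N$.
\end{lemma}

\begin{proof}
By Proposition~\ref{sup}, $\kappa$ is bounded near $T$, so $\xi\le\ell\le C(T-t)$. Let
$$
Q_\rho=\{T-\rho^2\le t\le T,\ \xi(t)\le x\le\rho\},\qquad\mu(\rho)=\iint_{Q_\rho}w^2.
$$
The computation giving~\eqref{zest}, with a cut--off function, and~\eqref{bc} yield
\begin{equation}\label{cacc}
\sup_{T-\rho^2\le t\le T}\int_\xi^\rho w^2\,dx+\iint_{Q_\rho}w_x^2\le C\rho^{-2}\mu(2\rho).
\end{equation}
Since $w(\xi)\ge\ell$ and $|w_x|\le1$, we have $\ell^3\le C\int_\xi^\rho w^2$. So it suffices to prove that $\mu(\rho)=O(\rho^N)$ for every $N$.

Suppose that this fails for some $N$, and fix a small $\rho_0$. There are $\rho_n\to0$ such that $\rho^{-N}\mu(\rho)$ attains its maximum over $[\rho_n,\rho_0]$ at $\rho_n$. Then $\mu(R\rho_n)\le R^N\mu(\rho_n)$ for $1\le R\le\rho_0/\rho_n$.

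Consider the functions $w(\rho_nx,T+\rho_n^2t)$, normalized to have unit $L^2$ norm on the rescaled $Q_{\rho_n}$. Their left boundaries converge to $x=0$, and the coefficient $a$ converges to $1$. By interior H\"older estimates, a subsequence converges locally uniformly on $\{x>0,\ t\le0\}$ to a solution $W$ of the heat equation, with $W(\cdot,0)=0$. By~\eqref{cacc} no mass concentrates at $x=0$, so $W\not\equiv0$. Moreover, $W$ grows at most polynomially on each set $\{x\ge\eta,\ -1/\eta\le t\le0\}$ with $\eta>0$.

Now, a solution of the heat equation on a half--space which grows at most like $e^{C|x|^2}$ and vanishes at the final time vanishes identically, with no boundary condition required~\cite{ESS}. Hence $W\equiv0$, a contradiction.
\end{proof}

\begin{prop}[Rigidity]\label{rigid}
If $w(\cdot,T)\equiv0$, then the triangle $P^1P^2P^3$ has an angle of $120$ degrees at $P^1$. If the two edges of $\TT_*$ move by curvature with fixed ends, the triod remains critical as long as this motion exists.
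\end{prop}

\begin{proof}
Parametrize the curves $\gamma^2$ and $\bar\omega\gamma^3$ of $\TT_*$ by arclength. Call their lengths $l_2,l_3$ and their final points $p_2=P^2$ and $p_3=\bar\omega P^3$. Reflected through $p_2$ and $p_3$, they are analytic on $(0,2l_2)$ and $(0,2l_3)$, and they agree near $0$. If $l_2=l_3$, they coincide and both claims are clear.

Otherwise let, say, $l_2<l_3$. Both curves are parts of a single analytic curve $c$ on $(0,2l_3)$, and
\begin{equation}\label{sym}
c(2l_i-s)=2p_i-c(s),\qquad i=2,3.
\end{equation}
The identity for $i=2$ extends $c$ analytically across $s=0$. So $f(\cdot,T)$ is analytic at $0$. We claim that it is odd.

Fix $j\in\mathbb N$ and a small $\rho$. Let $\eta$ be the maximum of $\ell$ on $[T-\rho^2,T]$. By Lemma~\ref{flat}, $\eta=O(\rho^{j+1})$. Choose a smooth odd function $\mathcal A$, equal to $\arctan$ on $[-1,1]$, whose derivative is bounded above and away from zero.

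Let $F$ solve $F_t=(\mathcal A(F_x))_x$ on $[\eta,2\rho]\times[T-\rho^2,T]$, with $F=0$ on the left side and $F=f-f(\eta,T-\rho^2)$ on the bottom and on the right side. The function $f$ solves the same equation and $|f(\eta,t)|\le2\eta$. Hence $|F-f|\le2\eta$, and in particular $|F|\le C\rho$. The odd reflection of $F$ about $x=\eta$ is again a solution. Interior estimates~\cite{LSU} give $|\partial_x^jF(x,T)|\le C_j\rho^{1-j}$ for $|x-\eta|\le\rho$.

By Taylor's formula, $f(\cdot,T)$ is within $C\rho^{j+1}$ of an odd polynomial of degree less than $j$ on $[0,\rho^2]$. Let $c_m$ be the coefficient of $x^{2m}$ in the Taylor series of $f(\cdot,T)$. For $j>4m$, the equivalence of norms on polynomials of degree less than $j$ gives $|c_m|\rho^{4m}\le C\rho^{j+1}$. Letting $\rho\to0$ we find $c_m=0$, which proves the claim.

Thus $c(-s)=-c(s)$, and $c$ extends to an analytic curve on $\R$ satisfying~\eqref{sym}. It follows that $c(s+2l_i)=c(s)+2p_i$, so
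$$
p_2/l_2=\lim_{s\to\infty}c(s)/s=p_3/l_3.
$$
Hence $\bar\omega P^3$ is a positive multiple of $P^2$, which is the first assertion.

By repeated reflection, the motion of $\gamma^2$ with fixed ends extends to a periodic motion by curvature starting from $c$. By uniqueness, this motion is also symmetric with respect to $p_3$. So it contains the motion of $\bar\omega\gamma^3$ with fixed ends. The two curves therefore keep the same tangent at $0$.
\end{proof}

\section{Global Existence and Asymptotic Behavior}

\begin{proof}[Proof of Theorem~\ref{main}]
Uniqueness is Proposition~\ref{unique}. By Lemma~\ref{short} there is a piecewise smooth flow on a maximal interval $[0,T)$. It is embedded, by Lemma~\ref{embedded}. We may take $S$ to consist of $0$ and of the times at which the type of the triod changes.

Suppose that $T<+\infty$. By Theorem~\ref{bounded} the flow has a limit $\TT_T$, which is embedded. If $\TT_T$ were not critical, the type would be constant near $T$ and Lemma~\ref{short} would extend the flow. So $\TT_T$ is critical. If $w(\cdot,T)\not\equiv0$, Propositions~\ref{count} and~\ref{restart} would again give a piecewise smooth extension.

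Hence Proposition~\ref{rigid} applies. The triangle has an angle of $120$ degrees and the flow continues by critical triods. This continuation is global, by Theorem~\ref{bounded} and Lemma~\ref{short}. We have proved existence and statement~(4). We have also proved that $T=+\infty$ if no angle equals $120$ degrees. In all cases~\eqref{energy} holds on $[0,+\infty)$.

By Lemma~\ref{basic},
$$
(L-L_*)'=-E\le-\frac4{L(0)^2}(L-L_*),
$$
which gives the decay of the length. In particular $\int_t^\infty E\le Ce^{-ct}$. Every late unit interval thus contains a time at which $E$ is exponentially small. By~\eqref{energy}, both $E(t)$ and $\int_t^{t+1}D$ decay exponentially. So $E$ is bounded, and Proposition~\ref{sup} gives~(1).

By~\eqref{speed}, the curves $\gamma^i(\cdot,t)$ converge uniformly at an exponential rate. Moreover $\|\gamma^i_{xx}\|^2_{L^2}\le L^3E$. Hence they converge exponentially in $W^{2,2}$ to three segments, possibly degenerate, of total length $L_*$. This proves~(2).

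If no angle equals $120$ degrees, the Steiner configuration is either free, or pinned and not critical. Both conditions are open in $C^1$, so the type of $\TT_t$ is eventually constant. As $S$ is locally finite, it is finite. This proves~(3).
\end{proof}

We finally show that the number of collapses is not bounded in terms of the end points. In particular, the assumption on the lengths in~\cite{MNT,MMN} can fail for every triangle.

\begin{prop}
For every $\Omega$, every choice of the end points and every $N$, there is an embedded free triod whose junction reaches $P^1$ and leaves it again at least $N$ times.
\end{prop}

\begin{proof}
Take a smooth embedded critical triod $\TT^0$ in $\overline\Omega$, pinned at $P^1$ and straight near $P^1$. We require it to meet $\partial\Omega$ only at the end points, transversally. By~\eqref{energy}, all piecewise smooth flows with $E(0)<E(\TT^0)+1$ have $E$ and $\int D$ uniformly bounded on a common interval $[0,\delta]$.

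We construct triods $\TT^n$ with the same properties as $\TT^0$, with $E(\TT^n)<E(\TT^0)+1$, and times $\delta>t_1>\dots>t_n>0$. At these times the flow of $\TT^n$ will be alternately free, and pinned at $P^1$ but not critical.

Given $\TT^n$, add to its function $f$ a small smooth bump of one sign, supported away from $P^1$ in the interval where both edges are straight. Call the result $\TT^{n+1}$. By Proposition~\ref{restart} it has a flow, whose type for small $t>0$ is decided by the sign of the bump. This gives $t_{n+1}$. The flow is global, by the previous proof. If the bump is small enough, Proposition~\ref{unique} shows that the types at $t_1,\dots,t_n$ are unchanged.

For $n$ large, the required triod is the one reached by the flow of $\TT^n$ at the smallest $t_j$ at which it is free.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item We expect $S$ to be finite also when the triangle has an angle of exactly $120$ degrees, but we have not proved it. To exclude accumulation at a finite time, one would need a backward uniqueness theorem for the symmetric triods of Proposition~\ref{rigid}. To exclude accumulation at infinity, one would need the asymptotic profile of $w$.

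\item The rule at the end points makes sense for every network, and the scalar problem~\eqref{bc}--\eqref{weq} is local. It would be interesting to know whether collapses at the boundary can accumulate in that generality. The proof of Proposition~\ref{rigid} does not extend directly, since it uses that both long edges have a fixed end.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ang} S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BR} L.~Bronsard and F.~Reitich, \emph{On three-phase boundary motion and the singular limit of a vector-valued Ginzburg--Landau equation}, Arch. Rational Mech. Anal. \textbf{124} (1993), 355--379.

\bibitem{ESS} L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak, \emph{Backward uniqueness for the heat operator in a half-space}, St. Petersburg Math. J. \textbf{15} (2004), 139--148.

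\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux and T.~M. Simon, \emph{The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions}, arXiv:2003.05478.

\bibitem{Fr} A.~Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. \textbf{7} (1958), 43--59.

\bibitem{H1} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{H2} G.~Huisken, \emph{A distance comparison principle for evolving curves}, Asian J. Math. \textbf{2} (1998), 127--133.

\bibitem{INS} T.~Ilmanen, A.~Neves and F.~Schulze, \emph{On short time existence for the planar network flow}, J. Differential Geom. \textbf{111} (2019), 39--89.

\bibitem{KL} D.~Kinderlehrer and C.~Liu, \emph{Evolution of grain boundaries}, Math. Models Methods Appl. Sci. \textbf{11} (2001), 713--729.

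\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LMPS} J.~Lira, R.~Mazzeo, A.~Pluda and M.~S\'aez, \emph{Short-time existence for the network flow}, arXiv:2101.04302.

\bibitem{MMN} A.~Magni, C.~Mantegazza and M.~Novaga, \emph{Motion by curvature of planar networks II}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 117--144; arXiv:1301.3352.

\bibitem{MNP} C.~Mantegazza, M.~Novaga and A.~Pluda, \emph{Type-0 singularities in the network flow -- Evolution of trees}, arXiv:2207.03879.

\bibitem{MNPS} C.~Mantegazza, M.~Novaga, A.~Pluda and F.~Schulze, \emph{Evolution of networks with multiple junctions}, Ast\'erisque \textbf{452} (2024).

\bibitem{MNT} C.~Mantegazza, M.~Novaga and V.~M. Tortorelli, \emph{Motion by curvature of planar networks}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 235--324; arXiv:math/0302164.

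\bibitem{Mat} H.~Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 401--441.

\bibitem{Nev} A.~Neves, \emph{Singularities of Lagrangian mean curvature flow: zero-Maslov class case}, Invent. Math. \textbf{168} (2007), 449--484.

\bibitem{NS} M.~Novaga and L.~Sciaraffia, \emph{Singularities of the network flow with symmetric initial data}, preprint, 2023.

\bibitem{ST} S.~Stuvard and Y.~Tonegawa, \emph{An existence theorem for Brakke flow with fixed boundary conditions}, arXiv:1912.02404.

\end{thebibliography}

\end{document}
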